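\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\allowdisplaybreaks

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\bX{\mathbf{X}}
\def\cF{\mathcal{F}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\RBP{R_{\mathrm{BP}}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The Bethe formula with arbitrary degrees or unbounded edge sizes]{The Bethe formula for lower tails with arbitrary degrees or unbounded edge sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

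\begin{abstract}
We extend the Bethe variational formula for the probability that a $p$-random vertex set of a hypergraph induces few edges. For edges of bounded size we prove it under codegree conditions alone, with no hypothesis on vertex degrees and with an error that is small relative to the rate. For edges of unbounded size, which allows constant $p$, we prove it throughout the critical regime. In that regime an averaged overlap condition suffices, and for fixed uniformity $k\ge3$ under the usual container bounds this condition is also necessary. For regular hypergraphs of growing uniformity we find the sharp range in which the explicit Belief Propagation formula of Jenssen, Perkins, Potukuchi and Simkin holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $V_p$ contain each vertex of a hypergraph $G=(V,E)$ independently with probability $p$, and let $\bX$ count the edges inside $V_p$. How unlikely is it that $\bX$ is zero, or far below its mean? When induced edges rarely meet, the answer is Poissonian~\cite{J,JW}. When a typical vertex lies in many of them, it comes from hypergraph containers~\cite{BMS,ST} or from an entropy minimization problem~\cite{KS}.

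Between these cases lies the critical regime. For $k$-uniform tree-like hypergraphs of maximum degree $\Delta$ and $p\sim c\Delta^{-1/(k-1)}$, Jenssen, Perkins, Potukuchi and Simkin~\cite[Theorems 1.7 and 1.11]{JPPS1} computed the rate below a uniqueness threshold, which for non-existence is $(k-1)c^{k-1}<e$. The restriction on $c$ was recently removed by the same authors~\cite{JPPS2} for non-existence, and independently by Kwan and Pham~\cite{KP}, who also treat lower tails.

In this setting $k$ is fixed, $p$ is tied to the maximum degree, and the error is $o(p|V|)$. Two kinds of problem fall outside it. In a very irregular hypergraph different parts lie in different regimes, and the rate can be much smaller than $p|V|$. And when $p$ is constant, the critical regime occurs only for edges of growing size. We prove one theorem that covers both.

Throughout, edges have at least two vertices and $p\le p_0$ for a fixed $p_0<1$, on which all constants may depend. Write $x^U=\prod_{u\in U}x_u$ and
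\[
X_G(x)=\sum_{e\in E}x^e,\qquad \mu=\E\bX,\qquad \lam=-\log(1-p),\qquad \kappa=\frac{1-p}{p}.
\]
Let $i_p(y)=y\log\frac yp+(1-y)\log\frac{1-y}{1-p}$ and $I_p(x)=\sum_v i_p(x_v)$. Let $J_T(m)=m-T+T\log(T/m)$ for $m>T$, and $J_T(m)=0$ otherwise. We compare
\begin{equation}\label{eqPsi}
R_G(T)=-\log\P_p(\bX\le T)\quad\text{with}\quad
\Psi_G(T)=\min_{x\in[0,p]^V}\big\{I_p(x)+J_T(X_G(x))\big\},
\end{equation}
omitting $G$ when it is clear. This is the form of the variational problem used in~\cite{KP}. For $T=0$ and $p\to0$ it amounts to maximizing the Bethe free energy of~\cite{JPPS1,JPPS2}. We begin with some examples.

\subsection{Avoiding lines and long progressions}

The hypergraph of combinatorial lines in $[k]^n$ has maximum degree exponentially larger than its average degree. It is a case of the first kind. Progressions of growing length and lines over large fields are cases of the second.

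\begin{cor}\label{corApps}
If $p\to0$, then $\log\P_p(\bX=0)=-(1+o(1))\Psi(0)$ for each of the following:
\begin{enumerate}
\item[(a)] combinatorial lines in $[k]^n$, or $k$-term arithmetic progressions in an arbitrary finite set of integers, with $k\ge3$ fixed;
\item[(b)] $k$-term arithmetic progressions in $[n]$, for any $k=k(n)\ge3$ with $knp^{k-1}=O(1)$.
\end{enumerate}
Moreover, let $q\to\infty$ and $p\le p_0$, and define $W$ by $We^W=(1-p)qp^{q-1}\frac{q^n-1}{q-1}$. If $W^2\le2\kappa\lam q$, then
\[
\log\P\big(\text{a $p$-random subset of }\mathbb F_q^n\text{ contains no line}\big)\sim-\frac{q^{n-2}}{2\kappa}(W^2+2W).
\]
\end{cor}

\subsection{Independent and sparse sets in general hypergraphs}

Let $d_v=\sum_{e\ni v}p^{|e|-1}$ be the expected induced degree of $v$ given $v\in V_p$. The edges of size two form a graph. Let $Q$ be its number of $4$-cycles and $\Gamma(A)$ the number of common neighbors in it of a set $A$.

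\begin{defn}
The pair $(G,p)$ is \emph{$\eps$-sparse} if $p\,\Gamma(A)\le\eps$ whenever $|A|=2$, and
\begin{equation}\label{eqSparse}
p^{|e|}+\sum_{f\ne e:\ |e\cap f|\ge2}p^{|f\setminus e|}\le\eps\qquad\text{for every }e\in E.
\end{equation}
\end{defn}

Our main result is the following.

\begin{theorem}\label{thmMain}
For all $C\ge1$ and $\delta\in(0,1)$ there are $\eps,K>0$ with the following property. If $(G,p)$ is $\eps$-sparse and
\begin{equation}\label{eqTrunc}
\sum_{v\in e}\min\{1,d_v\}\le C\qquad\text{for every }e\in E,
\end{equation}
then for every $T\ge0$,
\[
(1-\delta)\Psi\big((1+\delta)T\big)-K\le-\log\P_p(\bX\le T)\le(1+\delta)\Psi\big((1-\delta)T\big)+K.
\]
For $T=0$ one may take $K=0$.
\end{theorem}

Condition~\eqref{eqTrunc} holds automatically when edges have bounded size. So for fixed uniformity $k\ge3$ we get $R(0)\sim\Psi(0)$ whenever $\Delta_\ell p^{k-\ell}\to0$ for $2\le\ell<k$, where $\Delta_\ell$ is the maximum degree of an $\ell$-set. At the critical density this is condition (2) in the definition of tree-like hypergraphs in~\cite{JPPS1}. The other three conditions there, including the $(k-1)$-codegree condition retained in~\cite{JPPS2}, are not needed, and $p$ need not be critical. For $k$-uniform hypergraphs with $k$ unbounded, \eqref{eqTrunc} holds whenever $k\Delta p^{k-1}=O(1)$.

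In the critical regime the hypotheses need only hold on average. Let
\[
\Lambda_j=\sum_{(e,f):\ e\ne f,\ |e\cap f|\ge j}p^{|e\cup f|}.
\]
Janson's inequality~\cite{J} states that $R(\eta\mu)\ge(1-\eta)^2\mu^2/(2\mu+2\Lambda_1)$ for $\eta\in[0,1)$. It gives the order of the rate when $\Lambda_1=O(\mu)$. The next theorem gives the asymptotics.

\begin{theorem}\label{thmCritical}
Consider a sequence of pairs $(G,p)$ with $\mu\to\infty$ and $\max_ep^{|e|}\to0$.
\begin{enumerate}
\item[(a)] If $\Lambda_1=O(\mu)$ and $\Lambda_2+p^4Q=o(\mu)$, then $\sup_{T\ge0}|R(T)-\Psi(T)|=o(\mu)$. In particular,
\begin{equation}\label{eqFormula}
\log\P_p(\bX\le\eta\mu)\sim-\Psi(\eta\mu)\qquad\text{for every fixed }\eta\in[0,1).
\end{equation}
\item[(b)] Suppose $G$ is $k$-uniform with $k\ge3$ fixed, and $\Delta_\ell p^{k-\ell}=O(1)$ for $1\le\ell<k$. Then \eqref{eqFormula} holds if and only if $\Lambda_2=o(\mu)$.
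\end{enumerate}
\end{theorem}

\subsection{Regular hypergraphs of large uniformity}

Let $G$ be $k$-uniform with $N$ vertices and average degree $\Delta$. Define $W>0$ and $\RBP$ by
\[
We^W=(1-p)k\Delta p^{k-1},\qquad \RBP=\frac{N}{2\kappa k^2}(W^2+2W).
\]
For $p\to0$, this is the large-$k$ form of the explicit non-existence rate in~\cite[Theorem 1.7]{JPPS1}, and the uniqueness condition there becomes $W<1$. The formula in fact persists until $W$ has order $\sqrt k$, far outside the range of~\eqref{eqTrunc}.

\begin{theorem}\label{thmRegular}
Let $k\to\infty$ and let $G$ have maximum degree $(1+o(1))\Delta$. Suppose $W=o(k)$ and $\Lambda_2=o(\RBP)$; the latter holds for every linear hypergraph. Then
\[
(1-o(1))\min\{\RBP,\lam N/k\}\le-\log\P_p(\bX=0)\le(1+o(1))\RBP.
\]
In particular $R(0)\sim\RBP$ whenever $W^2\le2\kappa\lam k$. If $G$ is $k$-partite then $R(0)\sim\min\{\RBP,\lam N/k\}$, so the constant $2$ is best possible.
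\end{theorem}

We have not been able to decide whether~\eqref{eqTrunc} can be dropped from Theorem~\ref{thmMain} when edge sizes are unbounded. Also, far above the critical density \eqref{eqSparse} is more restrictive than the codegree hypothesis of~\cite{KS}, so Theorem~\ref{thmMain} does not contain that result.

\subsection{Methods}

We first treat bounded degrees, and call a vertex heavy if $d_v$ exceeds a small constant and light otherwise. Each edge then has boundedly many heavy vertices, however large it is.

For heavy vertices we adapt known ideas. The upper bound on the probability reveals a small random set of vertices to remove correlations, as in the pinning lemmas of~\cite{M,RT} and their use for lower tails in~\cite{KS,JPPS2}. The lower bound uses a random process guided by the optimizer, as in~\cite{JPPS2}.

Pinning loses a factor exponential in the number of vertices being decorrelated, so it cannot handle the light vertices. For these we prove a strengthening of Janson's inequality with constants independent of edge sizes (Lemma~\ref{lemLight}). Its proof gives each edge a weight that is divided by the conditional probability of each vertex as that vertex is revealed. Martingale weights of this kind have been used to construct independent sets, for example in~\cite{MS}. Here they bound relative entropy from below.

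To remove the degree bound, we delete a set of vertices chosen to minimize a penalized rate. In what remains, pinning cannot push many marginals close to zero. This forces a bounded-degree subhypergraph to carry almost the whole rate.

\subsection{Outline}

Section~\ref{secPrelim} contains preliminaries. Sections~\ref{secHeavy} and~\ref{secLight} treat heavy and light vertices. Section~\ref{secCritical} combines them and proves Theorem~\ref{thmCritical}. Section~\ref{secDegrees} proves Theorem~\ref{thmMain}, and Section~\ref{secRegular} proves Theorem~\ref{thmRegular} and Corollary~\ref{corApps}.

\section{Preliminaries: Entropy and perturbations}\label{secPrelim}

We write $K_0$ for constants depending only on $p_0$, and $\xi\in\{0,1\}^V$ for the indicator of the random set, so $\bX=X(\xi)$. The hypergraph induced on $V\setminus A$ is $G-A$.

We have $p\le\lam=i_p(0)\le K_0p$. Since $i_p''(y)=1/(y(1-y))$,
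\begin{equation}\label{eqip}
i_p(y)\ge\frac{(p-y)^2}{2p}\quad(0\le y\le p),\qquad i_p(pe^{-t})=(1+O(t))\frac{t^2}{2\kappa}\quad(0\le t\le1).
\end{equation}
Integrating $i_p'$ shows that for each $\delta>0$ there is $\gamma=\gamma(\delta)\in(0,1/e]$ such that
\begin{equation}\label{eqGamma}
i_p(y)\ge(1-\delta/2)\lam\qquad(0\le y\le\gamma p).
\end{equation}
Next,
\begin{equation}\label{eqJ}
J_T(m)=\sup_{0\le\zeta<1}\{\zeta m+T\log(1-\zeta)\},
\end{equation}
so $J_T$ is non-decreasing and $1$-Lipschitz, and $J_T(m)\ge m/2-T$. As $i_p'(y)\le\log(y/p)$ for $y\le p$, every minimizer in~\eqref{eqPsi} satisfies
\begin{equation}\label{eqMinimizer}
x_v\ge pe^{-d_v}.
\end{equation}

Let $D(\nu)$ be the relative entropy of a measure $\nu$ on $\{0,1\}^V$ with respect to $\P_p$. Reveal the vertices in some order, and let $y_v$ be the conditional probability that $\xi_v=1$ given the earlier ones. The chain rule says $D(\nu)=\sum_v\E_\nu i_p(y_v)$. If $\nu(\bX\le T)=1$ then $D(\nu)\ge R(T)$, with equality for $\nu=\P_p(\,\cdot\mid\bX\le T)$.

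Call $\nu$ \emph{decreasing} if $\nu(\xi)/\P_p(\xi)$ is non-increasing in $\xi$, as it is for this conditional measure. The property survives conditioning on coordinates. It implies that the probability of $\xi_v=1$, given any other coordinates, is at most $p$. Hence $\E_\nu\xi^U\le p^{|U|}$.

To \emph{detach} $v$ from an edge $e$ is to replace it, in $e$ only, by a new vertex.

\begin{lemma}\label{lemPerturb}
For every $T\ge0$ the following hold.
\begin{enumerate}
\item[(i)] Deleting a set $E_0$ of edges changes $R(T)$ and $\Psi(T)$ by at most $K_0\sum_{e\in E_0}p^{|e|}$.
\item[(ii)] $R(T)\le R(T+t)+(t+1)\log(1/q)+K_0q\mu$ for $t\ge0$ and $q\in(0,1)$.
\item[(iii)] Detaching $v$ from $e$ changes $R(T)$ by at most $K_0\sum_{f\ni v,\,f\ne e}p^{|e\cup f|}$, and does not decrease $R(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bX'$ count the induced edges outside $E_0$. Harris's inequality~\cite{H} says that decreasing events are positively correlated, so
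\[
\P_p(\bX\le T)\le\P_p(\bX'\le T)\le\P_p(\bX\le T)\prod_{e\in E_0}(1-p^{|e|})^{-1}.
\]
With the Lipschitz property of $J_T$ this gives (i). Now let $E_0$ be a $q$-random set of edges and average. The middle term is at least $q^{t+1}\P_p(\bX\le T+t)$, and the product has mean at most $e^{K_0q\mu}$. This gives (ii).

For (iii), write the two counts as $X_0+\xi_v(Y+Y')$ and $X_0+\xi_vY+\xi_{v'}Y'$, where $v'$ is the new vertex and $Y'=\xi^{e\setminus v}$. Condition on all coordinates except $v,v'$. The two probabilities of being at most $T$ agree if $YY'=0$ or $X_0>T$, and both lie in $[(1-p)^2,1]$ if $X_0\le T$. So the unconditional probabilities are both at least $(1-p)^2\P_p(X_0\le T)$. By Harris's inequality they differ by at most $2p\,\P_p(X_0\le T)\,\E[YY']$, and $p\,\E[YY']$ is the sum in (iii). For $T=0$, the conditional probabilities are $1-p$ and $(1-p)^2$ whenever they differ.
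\end{proof}

\section{Heavy vertices: Pinning and Poisson approximation}\label{secHeavy}

Call $(G,p)$ \emph{$(C,\eps)$-bounded} if \eqref{eqSparse} holds, $p^4Q\le\eps\mu$, and $\sum_{v\in e}d_v\le C$ for every edge. In this section $(G,p)$ is $(C,\eps)$-bounded, and $C\ge1$ and $\tau\in(0,1/2)$ are fixed. Here and in Sections~\ref{subsecUpper} and~\ref{subsecLower}, implicit constants may depend on all fixed parameters. A term $o(1)$ tends to zero with $\eps$, uniformly in everything that is not fixed.

Let $H=\{v:d_v>\tau\}$ be the set of \emph{heavy} vertices and $L=V\setminus H$ the set of \emph{light} ones. Then
\begin{equation}\label{eqHeavy}
\sum_vpd_v^2=\sum_ep^{|e|}\sum_{v\in e}d_v\le C\mu,\qquad p|H|\le C\mu/\tau^2,\qquad|e\cap H|\le C/\tau.
\end{equation}
If some edge has size $O(1)$, in particular if some edge lies inside $H$, then $p=o(1)$ by~\eqref{eqSparse}.

Let $d(A)=\sum_{e\supsetneq A}p^{|e\setminus A|}$. Each term is at most $\eps^{1/(|A|+1)}$. Applying~\eqref{eqSparse} to one edge containing $A$ gives
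\begin{equation}\label{eqdA}
d(A)=o(1)\qquad\text{if }2\le|A|=O(1).
\end{equation}
Splitting according to $A=e\cap B$, we deduce
\begin{equation}\label{eqExtend}
\sum_{e\ni v}p^{|e\setminus B|}\le\sum_{v\in A\subseteq B}(1+d(A))=O(1)\qquad\text{if $v\in B$ and }|B|=O(1).
\end{equation}

Let $F=\sum_{U\subseteq H}c_U\xi^U$ with $c_U\ge0$, and put $F_A=\sum_{U\supseteq A}c_Up^{|U\setminus A|}$. Call $F$ \emph{tame} if it has degree $O(1)$, $F_\emptyset=O(\mu)$, and $F_A=O(1)$ for $A\ne\emptyset$. The first two conditions give $\sum_Ap^{|A|}F_A=O(\mu)$. Call a tame $F$ \emph{diffuse} if
\[
\sum_{|A|\ge2}p^{|A|}F_A^2=o(\mu).
\]
An \emph{$s$-star at $v$} is a sequence of edges $e_1,\dots,e_s$ containing $v$ and otherwise disjoint. Its \emph{leaf set} is $U=\bigcup_ie_i\setminus v$. Let $Y_{v,s}$ be the sum of $\xi^U$ over all $s$-stars at $v$.

\begin{lemma}\label{lemDiffuse}
The following polynomials become diffuse when $p$ is substituted for every light variable:
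\[
F^{(0)}=\sum_{e\not\subseteq H}\xi^e,\qquad F^{(1)}=p\sum_{v\in H}Y_{v,1},\qquad F^{(s)}=p\sum_{v\in V}Y_{v,s}\quad(s\ge2\text{ fixed}).
\]
\end{lemma}

\begin{proof}
The bounds on the degree and on $F_\emptyset$ follow from~\eqref{eqHeavy}. For the first two polynomials $F_A=O(d(A))$, so \eqref{eqdA} suffices.

Let $s\ge2$. Put $g_B(v)=\sum_{e\supseteq B\cup v}p^{|e\setminus B|-1}$ for $v\notin B$, and $g_B(v)=0$ for $v\in B$. Then $g_\emptyset(v)=d_v$, $g_B(v)=O(1)$, and
\[
F^{(s)}_A\le\sum_{A=A_1\sqcup\dots\sqcup A_s}p\sum_v\prod_{i=1}^sg_{A_i}(v).
\]
A partition with exactly one non-empty part contributes at most $C^{s-2}p\sum_vg_A(v)d_v\le C^{s-1}d(A)$.

For the other partitions, write $\|g\|^2=p\sum_vg(v)^2$. For $B\ne\emptyset$ split $g_B=g_B'+g_B''$, where $g_B''$ comes from edges of size two. Then $g_B''$ vanishes unless $B=\{u\}$, when it is the indicator of the graph neighborhood of $u$. Thus $\|g_B''\|^2\le C$. With $j=|(e\cap f)\setminus B|$,
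\[
\|g_B'\|^2=\sum_{e,f\supsetneq B,\ |e|,|f|\ge3}jp^{j-1}p^{|e\setminus B|}p^{|f\setminus e|}.
\]
The terms with $e\ne f$ total at most $K_0\eps d(B)$. Those with $e=f$ total $o(1)$: use \eqref{eqdA} if $|B|\ge2$, and $(|e|-1)p^{|e|-2}=o(1)$ if $|B|=1$. So $\|g_B'\|=o(1)$. When at least two parts are non-empty, Cauchy--Schwarz shows that every term containing some $g'_{A_i}$ is $o(1)$. Hence
\[
F_A^{(s)}\le o(1)+O(p\,\Gamma(A))\qquad(|A|\ge2).
\]
As $p\,\Gamma(A)\le C$, the polynomial is tame, and $F_A^2\le o(F_A)+O(p^2\Gamma(A)^2)$ for $|A|\ge2$. Finally, for fixed $j\ge2$,
\[
\sum_{|A|=j}p^{j+2}\Gamma(A)^2\le C^{j-2}p^4\sum_{v,v'}\Gamma(\{v,v'\})^2\le C^{j-2}\Big(8p^4Q+2p^2\sum_vd_v^2\Big).
\]
The left side is zero unless there is an edge of size two. In that case $p=o(1)$ and the right side is $o(\mu)$.
\end{proof}

\begin{lemma}\label{lemPin}
Fix $\theta\in(0,1/4)$ and let $\xi$ have a decreasing law. Independently of $\xi$, choose $t$ uniformly from $[\theta,2\theta]$ and let $S$ be a $t$-random subset of $H$. Put $\cF=\sigma(S,\xi_S)$ and $x_v=\E[\xi_v\mid\cF]$. Then for every diffuse $F$,
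\[
\E\sum_{U\cap S=\emptyset}c_U\big|\E[\xi^U\mid\cF]-x^U\big|=o(\mu).
\]
\end{lemma}

\begin{proof}
All conditional expectations include conditioning on $S$. For distinct $u,w\in H$ let $\sigma_{uw}=\cov(\xi_u,\xi_w\mid\xi_{S\setminus\{u,w\}})$. At a given $t$, the mean of $\E[\xi_w\mid\xi_{S\setminus w}]^2$ lies in $[0,p^2]$. Its derivative in $t$ is the sum over $u$ of the mean gain from revealing $\xi_u$. That gain is $\sigma_{uw}^2$ divided by a conditional variance of $\xi_u$, which is at most $p$. Integrating over $t$ gives
\begin{equation}\label{eqCov}
\E\sum_{u\ne w}\sigma_{uw}^2/p^2\le p|H|/\theta=O(\mu).
\end{equation}

Order $H$, and let $U=\{u_1<\dots<u_r\}$ avoid $S$. Pass from $x^U$ to $\xi^U$ through the products
\[
\xi_{u_1}\cdots\xi_{u_j}\prod_{i>j}\E[\xi_{u_i}\mid\cF,\xi_{u_1},\dots,\xi_{u_j}],\qquad 0\le j\le r,
\]
changing one factor at a time. Every conditional marginal is at most $p$. With $U_u=\{v\in U:v<u\}$ we obtain
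\[
\big|\E[\xi^U\mid\cF]-x^U\big|\le\sum_{u<w\text{ in }U}p^{|U|-|U_u|-2}\,\E\Big[\xi^{U_u}\big|\cov(\xi_u,\xi_w\mid\xi_{S\cup U_u})\big|\ \Big|\ \cF\Big].
\]
Replacing $S$ by $S\cup U_u$ reduces its probability by a factor of at most $\theta^{-|U|}=O(1)$. So the quantity in the lemma is $O(\E\sum_{u<w}h_{uw}|\sigma_{uw}|)$, where $h_{uw}=\sum_{U\ni u,w}c_Up^{|U|-|U_u|-2}\xi^{U_u}$. Grouping pairs by $A=U\cap U'$,
\[
\sum_{u<w}p^2\,\E h_{uw}^2\le\sum_{u<w}\ \sum_{U,U'\ni u,w}c_Uc_{U'}p^{|U\cup U'|}=O\Big(\sum_{|A|\ge2}p^{|A|}F_A^2\Big)=o(\mu).
\]
Cauchy--Schwarz and~\eqref{eqCov} finish the proof.
\end{proof}

The next lemma converts factorization on stars into Poisson behavior. For $v\in H$ let $E_v$ be any set of edges that contain $v$ and lie inside $H$. Given $x\in[0,p]^H$, put
\begin{equation}\label{eqYv}
Y_v=\sum_{e\in E_v}\xi^{e\setminus v},\qquad m_v=\sum_{e\in E_v}x^{e\setminus v}\le C.
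\end{equation}

\begin{lemma}\label{lemPoisson}
Suppose $\E\xi^U\le(e^Cp)^{|U|}$ for all sets $U$ of vertices covered by these edges. Let $\mathrm{err}_s=p\sum_v\sum|\E\xi^U-x^U|$, where the inner sum is over $s$-stars at $v$ with edges in $E_v$, and $U$ is the leaf set. Then for fixed $r$, all $\zeta\in[0,1)$ and $i\in\{0,1\}$,
\[
p\sum_{v\in H}\Big|\E\big[Y_v^i(1-\zeta)^{Y_v}\big]-\big((1-\zeta)m_v\big)^ie^{-\zeta m_v}\Big|\le\sum_{s=1}^{r+1}\mathrm{err}_s+\frac{2C^{r+1}}{r!}\,p|H|+o(\mu).
\]
\end{lemma}

\begin{proof}
The factorial moment $\E(Y_v)_s$ is a sum over sequences of distinct edges. A sequence that is not a star has two edges sharing at least two vertices. Choose these first, using~\eqref{eqSparse}, and the others one at a time, using~\eqref{eqExtend}. This shows that non-stars contribute $o(1)$. By~\eqref{eqSparse}, non-stars (now allowing repeated edges) also contribute $o(1)$ to $m_v^s$. Hence $p\sum_v|\E(Y_v)_s-m_v^s|\le\mathrm{err}_s+o(\mu)$. Now use the Taylor bound
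\[
\Big|Y^i(1-\zeta)^{Y-i}-\sum_{s<r}\frac{(-\zeta)^s}{s!}(Y)_{s+i}\Big|\le\frac{(Y)_{r+i}}{r!}
\]
and the corresponding bound for $m^ie^{-\zeta m}$.
\end{proof}

Since $r$ is arbitrary, the left side in Lemma~\ref{lemPoisson} is $o(\mu)$ as soon as every $\mathrm{err}_s$ is.

\section{Light vertices: A reweighted Janson inequality}\label{secLight}

With $H=\emptyset$ and all $b_e=1$, the following lemma is a form of Janson's inequality. The gain is the term $a_e\log(1/b_e)$.

\begin{lemma}\label{lemLight}
For every $\delta\in(0,1)$ there are $\tau,K>0$, depending only on $\delta$ and $p_0$, such that the following holds. Let $G$ be any hypergraph on $V=H\sqcup L$ in which every edge meets $L$. For $\zeta\in[0,1)$ and $b_e\in(0,1]$ put
\[
a_e=\zeta p^{|e|}b_e,\qquad\phi_e=a_e\big(1+\log(1/b_e)\big),\qquad\Phi=\sum_e\phi_e,\qquad\chi_e=\xi^{e\cap H}/p^{|e\cap H|}.
\]
Suppose $\sum_{e\ni v}\phi_e\le\tau p$ for all $v\in L$. Let $\xi$ have a decreasing law, and reveal $H$ before $L$. Then
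\begin{multline*}
\sum_{v\in L}\E\,i_p(y_v)-\log(1-\zeta)\,\E\bX\\
\ge\sum_e\phi_e\,\E\chi_e-(1+\delta)\frac\kappa2\sum_{v\in L}\ \sum_{(e,f):\,e\cap f=\{v\}}a_ea_f\,\E[\chi_e\chi_f]-\delta\Phi-K\Lambda_2.
\end{multline*}
\end{lemma}

\begin{proof}
Let $\psi(b)=b(1-\log b)$ for $b\le1$ and $\psi(b)=1$ for $b\ge1$. Then $\psi$ is non-decreasing, $\psi(b)/b$ is non-increasing, and $\psi(b)\ge b(1-\log b)$ for all $b>0$.

At any time during the exposure, let $w_e$ be $\zeta$ times the product over $v\in e$ of $\xi_v$ if $v$ is revealed and of $p$ otherwise. Let $\hat b_e$ be $b_e$ times the product of $p/y_v$ over revealed $v\in e\cap L$. Put
\[
\hat a_e=w_e\min\{1,\hat b_e\},\qquad\hat\phi_e=w_e\psi(\hat b_e),\qquad\text{so that}\quad\hat a_e\le\hat\phi_e\le w_e.
\]
These start at $a_e$ and $\phi_e$, and equal $a_e\chi_e$ and $\phi_e\chi_e$ once $H$ is revealed. Revealing $v\in e$ multiplies each by $\xi_v$ and by a predictable factor in $[1/p,1/y_v]$. So they are supermartingales, as are $\hat a_e\hat a_f$ and $\hat\phi_e\hat\phi_f$ until a common vertex of $e$ and $f$ is revealed. At a time when $n$ common vertices remain unrevealed,
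\begin{equation}\label{eqww}
\E[w_ew_f]\le p^{|e\cup f|+n}.
\end{equation}

Let $g(t)=-\log(1-t)$ and consider the potential $\sum_eg(\hat\phi_e)$. It is at least $\sum_e\phi_e\chi_e$ once $H$ is revealed, and at most $-\log(1-\zeta)\bX$ at the end. For $v\in L$ write $y_v=\rho p$. Evaluating everything just before $v$ is revealed, define
\[
\ell_v=\sum_{e\ni v}\Big[g(\hat\phi_e)-y_v\,g\big(w_e\psi(\hat b_e/\rho)/p\big)\Big]-i_p(y_v).
\]
This is the expected fall of the potential minus the entropy cost. It suffices to bound $\sum_{v\in L}\E\ell_v$ by the three subtracted terms in the lemma. Let $z\in(0,1/2)$ be a small constant, and put $\tilde\phi_e=\min\{\hat\phi_e,zp\}$, which is again a supermartingale.

\smallskip
\emph{Case 1: some $e\ni v$ has $\hat\phi_e>zp$.} We have $i_p(y)+yt\ge-\log(1-p+pe^{-t})$ for all $y,t$. Hence $i_p(y_v)+y_vg(\hat\phi_e/p)\ge g(\hat\phi_e)$, so the entropy pays for $e$. Therefore
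\[
\ell_v\le\sum_{f\ni v,\,f\ne e}g(\hat\phi_f)\le\frac{K_0}{zp}\sum_{f\ni v,\,f\ne e}\hat\phi_e\hat\phi_f.
\]
An edge can have $\hat\phi_e>zp$ only at its last $K_0\log(1/z)$ vertices. Use $\E\hat\phi_e\hat\phi_f\le\phi_e\phi_f$ when $e\cap f=\{v\}$, and~\eqref{eqww} otherwise. The total expected contribution of this case is at most
\begin{equation}\label{eqCase1}
K_0z^{-1}\big(\tau\log(1/z)\Phi+\Lambda_2\big).
\end{equation}

\emph{Case 2: $\hat\phi_e=\tilde\phi_e$ for all $e\ni v$.} The properties of $\psi$ give
\[
\psi(b)-\rho\psi(b/\rho)\le\min\big\{\min\{1,b\}\log(1/\rho),\ (1-\rho)\psi(b)\big\}.
\]
Put $A_v=\sum_{e\ni v}\hat a_e$ and $A_v'=\sum_{e\ni v}\tilde\phi_e$. Since $g(t)\ge t$, and $g(t)\le t+t^2$ for $t\le1/2$,
\[
\ell_v\le\min\{A_v\log(1/\rho),\ (1-\rho)A_v'\}-i_p(\rho p)+\sum_{e\ni v}\tilde\phi_e^2.
\]
By~\eqref{eqip} there is $\alpha=\alpha(\delta)>0$ with $i_p(\rho p)\ge\log^2\!\rho/(2(1+\delta)\kappa)$ whenever $1-\rho\le4\alpha$. For such $\rho$ the first two terms total at most $(1+\delta)\kappa A_v^2/2$. If instead $s=1-\rho>4\alpha$, they total at most
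\[
sA_v'-ps^2/2\le s(A_v'-\alpha p)-ps^2/4\le(A_v'-\alpha p)_+^2/p.
\]
So in Case 2,
\begin{equation}\label{eqCase2}
\ell_v\le(1+\delta)\frac\kappa2\sum_{e,f\ni v,\ e\ne f}\hat a_e\hat a_f+\frac2p\sum_{e\ni v}\tilde\phi_e^2+\frac1p(A_v'-\alpha p)_+^2.
\end{equation}

We sum the expectations of these three terms over $v$. In the first, a pair with $e\cap f=\{v\}$ has $\E\hat a_e\hat a_f\le a_ea_f\E[\chi_e\chi_f]$. The other pairs contribute at most $K_0\Lambda_2$ by~\eqref{eqww}. When $n$ vertices of $e$ are unrevealed,
\begin{equation}\label{eqDiag}
\E\tilde\phi_e^2/p\le\phi_e\min\{z,p^{n-1}\},
\end{equation}
so the second term contributes at most $K_0z\log(1/z)\Phi$.

For the third, take $\tau\le\alpha$. As time runs, $A_v'$ is a supermartingale starting at or below $\alpha p$. So $\E(A_v'-\alpha p)_+^2$ is at most the second moment of its martingale part. Bounding each conditional variance by a second moment gives
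\begin{equation}\label{eqMart}
\E(A_v'-\alpha p)_+^2\le\sum_{u\text{ before }v}\E\Big(\sum_{e\ni u,v}\tilde\phi_e\Big)^2,
\end{equation}
where each inner sum is evaluated just after $u$ is revealed. Expand the square and use~\eqref{eqww} and~\eqref{eqDiag}. The third term contributes at most
\[
\Lambda_2\sum_{n\ge1}np^{n-1}+\Phi\sum_{n\ge1}n\min\{z,p^{n-1}\}\le K_0\Lambda_2+K_0z\log^2(1/z)\Phi.
\]
Choose $z$ small in terms of $\delta$, and then $\tau$ small enough to control~\eqref{eqCase1}.
\end{proof}

\section{Lower tails in the critical regime}\label{secCritical}

\subsection{The upper bound on the probability}\label{subsecUpper}

The last assertion of the following proposition is needed only in Section~\ref{secDegrees}.

\begin{prop}\label{propUpper}
For all $C\ge1$ and $\delta>0$ there is $\eps>0$ such that the following holds. Let $(G,p)$ be $(C,\eps)$-bounded, and let $\xi\sim\nu$, where $\nu$ is decreasing and $\nu(\bX\le T)=1$. Then there are a random set $S$, independent of $\xi$, and a vector $x=x(S,\xi_S)\in[0,p]^V$ such that $p\,\E|S|\le\delta\mu$ and
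\[
D(\nu)\ge\E\big[I_p(x)+J_T(X(x))\big]-\delta\mu.
\]
Moreover, if $x_v<p/2$, then $v\notin S$ and $x_v=\nu(\xi_v=1\mid\xi_S)$.
\end{prop}

\begin{proof}
Fix $\delta'$ small compared with $\delta/C$. Fix $\tau\le\delta'$ for which Lemma~\ref{lemLight} holds with $\delta'$. Take $S$ and $\cF$ from Lemma~\ref{lemPin} with $\theta=\delta'\tau^2/(2C)$, so that $p\,\E|S|\le\delta'\mu$. Put $x_v=p$ on $S$ and $x_v=\E[\xi_v\mid\cF]$ on $H\setminus S$.

We condition on $\cF$, write $\E'$ for conditional expectation, and work in $G-S$. Write its polynomial as $X'=X_H+X_L$, where $X_H$ counts the edges inside $H$. By Brouwer's theorem on $[pe^{-\tau},p]^L$ we can choose the light coordinates so that
\[
x_v=pe^{-\kappa A_v},\qquad A_v=\zeta\sum_{e\ni v,\ e\cap S=\emptyset}x^e,\qquad\zeta=\min\{1-\delta',(1-T/X'(x))_+\}.
\]
Indeed $\kappa A_v\le d_v\le\tau$. (If $X'$ vanishes on this box, take $\zeta=0$.) The last assertion of the proposition holds, and
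\begin{equation}\label{eqZeta}
\zeta X'(x)+T\log(1-\zeta)\ge J_T(X'(x))-\delta'\mu.
\end{equation}

Reveal $H\setminus S$ and then $L$. For $v\in H\setminus S$ let $E_v$ consist of the edges inside $H\setminus S$ whose last vertex is $v$, and use the notation~\eqref{eqYv}. Since $\E'y_v=x_v$, we have $\E'i_p(y_v)=i_p(x_v)+\E'i_{x_v}(y_v)$. Apply the inequality $i_x(y)\ge ty-x(e^t-1)$ with $t=\zeta m_v+Y_v\log(1-\zeta)$. Summing over $v$,
\begin{multline*}
\sum_{v\in H\setminus S}\E'i_p(y_v)\ge\sum_{v\in H}i_p(x_v)+\zeta X_H(x)+\log(1-\zeta)\,\E'X_H(\xi)\\
-e^Cp\sum_{v\in H\setminus S}\big|\E'(1-\zeta)^{Y_v}-e^{-\zeta m_v}\big|.
\end{multline*}
The last term has expectation $o(\mu)$ by Lemmas~\ref{lemDiffuse}, \ref{lemPin} and~\ref{lemPoisson}.

Next apply Lemma~\ref{lemLight} to the conditional measure and the edges of $G-S$ meeting $L$, with $b_e=x^{e\cap L}/p^{|e\cap L|}$. Its hypothesis holds because $a_e\le\phi_e\le p^{|e|}$. Also $\Phi\le\mu$ and $\Lambda_2\le\eps\mu$. By Lemma~\ref{lemPin} for $F^{(0)}$ and $F^{(2)}$, replacing $\xi$ by $x$ in $\chi_e$ and $\chi_e\chi_f$ changes the bound by $o(\mu)$ in expectation. After this replacement its first two terms total at least
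\[
\zeta X_L(x)+\kappa\sum_{v\in L}A_v^2-(1+\delta')\frac\kappa2\sum_{v\in L}A_v^2\ge\zeta X_L(x)+\sum_{v\in L}i_p(x_v)-K_0C\delta'\mu.
\]
Here we used $\log(1/b_e)=\kappa\sum_{v\in e\cap L}A_v$, then \eqref{eqip} and $\kappa\sum_vA_v^2\le\sum_vpd_v^2\le C\mu$.

Add the heavy and light bounds and average over $\cF$. The chain rule, the bound $X'(\xi)\le T$ and~\eqref{eqZeta} give
\[
D(\nu)\ge\E[I_p(x)+J_T(X'(x))]-K_0C\delta'\mu-o(\mu).
\]
Finally, $\E[X(x)-X'(x)]\le Cp\,\E|S|\le C\delta'\mu$.
\end{proof}

\subsection{The lower bound on the probability}\label{subsecLower}

\begin{prop}\label{propLower}
For all $C\ge1$ and $\delta>0$ there are $\eps,K>0$ such that every $(C,\eps)$-bounded pair satisfies $R(T)\le\Psi(T)+\delta\mu+K$ for all $T\ge0$.
\end{prop}

\begin{proof}
As $R(T)\le K_0\mu$, we may assume $\mu\ge1/\eps$. Fix a small $\delta'>0$. By Lemma~\ref{lemPerturb}(ii) with $t=2\delta'\mu$ and $q=\delta'$, and since $\Psi$ is non-increasing, it suffices to prove
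\begin{equation}\label{eqGoal}
R(T+\delta'\mu)\le\Psi(T)+K_0\delta'\mu\qquad\text{for }T\ge\delta'\mu.
\end{equation}
Let $x$ attain $\Psi(T)$. Put $\rho=\min\{1,T/X(x)\}\ge\delta'$, $\zeta=1-\rho$ and $\beta=\zeta+\rho\log\rho$. Then $\Psi(T)=I_p(x)+\beta X(x)$ and $\rho X(x)\le T$.

Fix $j$ with $p_0^j\le\delta'$, then $\tau$ with $e^{j\tau}\le1+\delta'/2$, and then an integer $m\ge C^2/(\tau^2\delta')$. We modify $G$ twice. First, color $H$ with $1,\dots,m$ and delete the edges inside $H$ that repeat a color. A random coloring shows that the deleted edges can be made to satisfy $\sum p^{|e|}\le\delta'\mu$. Second, from each edge $e$ meeting $L$ detach a set $B_e\subseteq e\cap L$ of size $\min\{j,|e\cap L|\}$. By Lemma~\ref{lemPerturb}, these operations change $R$ by at most $K_0(\delta'+j\tau+j\eps)\mu$.

The new edge count is
\[
\bX^*=X_H(\xi)+\sum_{e\not\subseteq H}\pi_e\,\xi^{e\setminus B_e},
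\]
where $X_H$ counts the remaining edges inside $H$ and the $\pi_e$ are independent Bernoulli variables of mean $z_e=p^{|B_e|}$. We have $z_e\le\delta'$, because either $|B_e|=j$, or $|e|=O(1)$ and so $p=o(1)$.

Define a new law $\Q$ for $(\xi,\pi)$ as follows. For $v\in H$ let $E_v$ consist of the remaining edges inside $H$ in which $v$ has the largest color. Sample $H$ in order of color, occupying $v$ with probability
\[
y_v=x_ve^{\zeta m_v}\rho^{Y_v}.
\]
This is at most $q:=\min\{1,e^Cp\}$, since either $p=o(1)$ or all $E_v$ are empty. Occupy each light $v$ independently with probability $x_v$. Finally, give $\pi_e$ mean $\rho z_e$ if $\xi^{e\setminus B_e}=1$, and mean $z_e$ otherwise. Expectations below refer to $\Q$.

\begin{claim}\label{claimLocal}
If $F$ is tame then $\var F(\xi)=O(\mu)$. If $F$ is diffuse then
\[
\sum_Uc_U\Big|\E\xi^U-\prod_{u\in U}\E\xi_u\Big|=o(\mu).
\]
\end{claim}

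\begin{proof}
Let $\mathcal B$ be the family of vertex sets of connected subhypergraphs of $G[H]$ with between $1$ and $2m$ edges. Put $t(A)=\sum_{B\in\mathcal B,\,B\supseteq A}p^{|B\setminus A|}$. Building such a subhypergraph edge by edge and using~\eqref{eqExtend} gives $t(A)=O(1)$ for $A\ne\emptyset$. Hence also $\sum_{A\ne\emptyset}p^{|A|}t(A)=O(p|H|)=O(\mu)$. We show that if $U=U_1\sqcup\dots\sqcup U_r\subseteq H$ has bounded size, then
\begin{equation}\label{eqLocal}
\Big|\E\xi^U-\prod_i\E\xi^{U_i}\Big|=O\Big(p^{|U|}\sum_At(A)\Big),
\end{equation}
where $A$ ranges over subsets of $U$ meeting at least two parts.

Generate the process from independent uniform marks $\omega_v\in[0,1]$, with $\xi_v=1$ when $\omega_v\le y_v$. Call $v$ active if $\omega_v\le q$. If $\Omega$ contains all active vertices, then for $v\in\Omega$ the value $\xi_v$ is determined by $\Omega$ and the marks within distance $m$ of $v$ in $G[\Omega]$.

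Take independent copies $\omega^0,\dots,\omega^r$ of the marks. Condition $U$ to be active in $\omega^0$, and $U_i$ to be active in $\omega^i$. The left side of~\eqref{eqLocal} is $q^{|U|}$ times the absolute difference of the means of $\xi^U(\omega^0)$ and $\prod_i\xi^{U_i}(\omega^i)$. Let $\Omega$ be the set of vertices active in some copy, and let $N_i$ be the ball of radius $m$ about $U_i$ in $G[\Omega]$. Given $\Omega$, marks at different vertices are independent, and at a vertex outside $U$ the copies are exchangeable. So if the $N_i$ are disjoint, then $(\omega^0|_{N_i})_i$ and $(\omega^i|_{N_i})_i$ have the same conditional law. If they are not disjoint, then $\Omega$ contains some $B\in\mathcal B$ meeting two parts. A given $B$ lies in $\Omega$ with probability $O(p^{|B\setminus U|})$. This proves~\eqref{eqLocal}.

With singleton parts, \eqref{eqLocal} bounds the sum in the claim by $O(\sum_{|A|\ge2}p^{|A|}F_At(A))$, which is $o(\mu)$ by Cauchy--Schwarz. In the variance, intersecting pairs $U,U'$ contribute $O(\sum_{A\ne\emptyset}p^{|A|}F_A^2)=O(\mu)$. By~\eqref{eqLocal}, disjoint pairs contribute $O(\sum p^{|A|+|A'|}F_AF_{A'}t(A\cup A'))=O(\mu)$, where the sum is over disjoint non-empty $A,A'$.
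\end{proof}

We show by induction on the colors that $\sum_{v\in H}|\E\xi_v-x_v|=o(\mu)$. Suppose this holds for the colors below $i$. For diffuse $F$, the claim and the bound $F_{\{u\}}=O(1)$ give
\begin{equation}\label{eqFactor}
\sum_Uc_U|\E\xi^U-x^U|=o(\mu),
\end{equation}
where $U$ ranges over sets using only these colors. Lemmas~\ref{lemDiffuse} and~\ref{lemPoisson} then give
\[
\sum_{v\text{ of color }i}\big(|\E y_v-x_v|+|\E[y_vY_v]-\rho m_vx_v|\big)=o(\mu).
\]
This completes the induction. So \eqref{eqFactor} holds without restriction, and $\E X_H(\xi)=\rho X_H(x)+o(\mu)$. Moreover
\[
\sum_{v\in H}\E\,i_p(y_v)=\sum_{v\in H}i_p(x_v)+\beta X_H(x)+o(\mu).
\]
This is trivial if all $E_v$ are empty. Otherwise $p=o(1)$, and it follows from $i_p(y)=y\log(y/p)-y+p+O(p^2)$ and $\log(y_v/p)=\log(x_v/p)+\zeta m_v+Y_v\log\rho$. Here $\log\rho=O(1)$, and $\log(x_v/p)=O(1)$ by~\eqref{eqMinimizer}.

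The polynomial $F=\sum_{e\not\subseteq H}z_ex^{(e\cap L)\setminus B_e}\xi^{e\cap H}$ is diffuse, by comparison with $F^{(0)}$. By~\eqref{eqFactor} and~\eqref{eqMinimizer},
\[
\E F(\xi)\le e^{j\tau}\sum_{e\not\subseteq H}x^e+o(\mu).
\]
Since $i_z(\rho z)\le(\beta+2z)z$ for $z\le1/2$, the variables $\pi_e$ contribute at most $(\beta+2\delta')\E F(\xi)$ to the relative entropy. Altogether, $\Q$ has relative entropy $D\le\Psi(T)+4\delta'\mu$ with respect to the original law, and
\[
\E\bX^*=\E X_H(\xi)+\rho\,\E F(\xi)\le T+\delta'\mu/2+o(\mu).
\]
The conditional mean of $\bX^*$ given $\xi_H$ is the tame polynomial $X_H+\rho F$. The expected conditional variance is $O(\mu+\Lambda_1)=O(\mu)$. So $\var\bX^*=O(\mu)$, and the event $\mathcal E=\{\bX^*\le T+\delta'\mu\}$ has $\Q(\mathcal E)=1-o(1)$. The data processing inequality gives $-\log\P_p(\mathcal E)\le(D+\log2)/\Q(\mathcal E)$. As $\Psi(T)\le\mu$, this proves~\eqref{eqGoal}.
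\end{proof}

\subsection{Proof of Theorem~\ref{thmCritical}}

For (a), note that
\begin{equation}\label{eqSumSq}
\sum_ep^{|e|}\sum_{v\in e}d_v=\sum_{e,f}|e\cap f|\,p^{|e\cap f|-1}p^{|e\cup f|}\le K_0(\mu+\Lambda_1)=O(\mu).
\end{equation}
Fix a large $C$ and let $\eps\to0$ slowly. Delete the edges with $\sum_{v\in e}d_v>C$ and those violating~\eqref{eqSparse}. By Markov's inequality this lowers $\mu$ by $O(\mu/C)+o(\mu)$, and the resulting pair is $(C,\eps)$-bounded. For that pair $R(T)=\Psi(T)+o(\mu)$ uniformly in $T$, by Proposition~\ref{propUpper} for the conditional measure and Proposition~\ref{propLower}. Apply Lemma~\ref{lemPerturb}(i) and let $C\to\infty$. Janson's inequality then gives~\eqref{eqFormula}.

In (b) we have $p\to0$ and $\Lambda_1=O(\mu)$, so sufficiency follows from (a). Conversely, assume~\eqref{eqFormula}. Fix $\zeta\in(0,1/2)$, and put $\rho=1-\zeta$ and $M=\min_x\{I_p(x)+\zeta X(x)\}\le\zeta\mu$. By~\eqref{eqJ}, $\rho^{\eta\mu}\P_p(\bX\le\eta\mu)\le e^{-M+o(\mu)}$ for each fixed $\eta<1$, and also $\rho^\mu\le e^{-M}$. Splitting $[0,\mu]$ into many equal intervals gives $\log\E\rho^{\bX}\le-M+o(\mu)$. Now $X(x)\ge\mu-\sum_vd_v(p-x_v)$, so \eqref{eqip} and the identity in~\eqref{eqSumSq} yield
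\begin{equation}\label{eqConv}
\log\E\rho^{\bX}\le-\zeta\mu+\frac{\zeta^2}2\sum_vpd_v^2+o(\mu)=-\zeta\mu+\frac{\zeta^2}2(\Lambda_1-\Lambda_2)+o(\mu).
\end{equation}

We bound the same quantity from below, noting that~\eqref{eqExtend} still holds. For $B\subseteq V$ let $Y_B$ count the induced edges meeting $B$, and let $\nu_B$ be the decreasing measure with density proportional to $\rho^{\bX-Y_B}$. Then
\[
-\frac{d}{d\zeta}\log\E\rho^{\bX}=\sum_ep^k\,\frac{\E_{\nu_e}[\rho^{Y_e-1}\mid\xi^e=1]}{\E_{\nu_e}\rho^{Y_e}}.
\]
The denominator is $1-O(p)$. By~\eqref{eqExtend}, the numerator is at most $1-\zeta\sum_f\E_{\nu_e}\xi^{f\setminus e}+O(\zeta^2)$, where $f\ne e$ ranges over edges meeting $e$. Using~\eqref{eqExtend} again,
\[
\E_{\nu_e}\xi^{f\setminus e}\ge\E_{\nu_{e\cup f}}\big[\xi^{f\setminus e}\rho^{Y_{e\cup f}-Y_e}\big]\ge p^{|f\setminus e|}(1-O(\zeta)).
\]
Integrating in $\zeta$ gives $\log\E\rho^{\bX}\ge-\zeta\mu+\zeta^2\Lambda_1/2-O(\zeta^3\mu)-o(\mu)$, with the $O$-constant independent of $\zeta$. By~\eqref{eqConv}, $\Lambda_2\le O(\zeta\mu)+o(\mu)$. Since $\zeta$ is arbitrary, $\Lambda_2=o(\mu)$. \qed

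\section{Lower tails with arbitrary degrees}\label{secDegrees}

We first prove Theorem~\ref{thmMain} with an additional error proportional to $T$.

\begin{prop}\label{propDegrees}
For all $C\ge1$ and $\delta\in(0,1/2)$ there are $\eps,K>0$ such that every $\eps$-sparse pair satisfying~\eqref{eqTrunc} has
\[
(1-\delta)\Psi(T)-\delta T\le R(T)\le(1+\delta)\Psi(T)+\delta T+K\qquad\text{for all }T\ge0.
\]
\end{prop}

\begin{proof}
We omit the argument $T$. Take $\gamma$ from~\eqref{eqGamma} and put $s=\gamma^C\le1/C$. Choose $C_1\ge2$ large, then $\delta'$ small, and then $\eps$ small. Let $H_1=\{v:d_v\ge1\}$; every edge has at most $C$ vertices in $H_1$. Any subhypergraph whose degrees satisfy $d_v'\le C_1$ is $(CC_1,C_1\eps)$-bounded. Indeed $d_v'\le C_1\min\{1,d_v\}$, and each edge of size two lies in at most $(C_1/p)(\eps/p)$ of its $4$-cycles.

\smallskip
\emph{The upper bound on $R$.} Let $x$ attain $\Psi$, so that $X(x)\le2(\Psi+T)$, and let $Z=\{v:x_v\le\gamma p\}$. By~\eqref{eqMinimizer}, $x_v\ge\gamma^{\min\{1,d_v\}}p$ outside $Z$. So $x^e\ge sp^{|e|}$ for edges avoiding $Z$, and $\mu(G-Z)\le2(\Psi+T)/s$. Let $B$ be the set of vertices whose expected induced degree in $G-Z$ exceeds $C_1$. Then $C_1p|B|\le C\mu(G-Z)$. Leave $Z\cup B$ unoccupied and apply Proposition~\ref{propLower} to $G'=G-Z-B$. This gives
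\[
R\le\lam|Z|+\lam|B|+\Psi_{G'}+\delta'\mu(G-Z)+K.
\]
By~\eqref{eqGamma}, $(1-\delta/2)\lam|Z|+\Psi_{G'}\le\Psi$. The upper bound follows from the choice of $C_1$ and $\delta'$.

\smallskip
\emph{The lower bound on $R$.} Choose $A\subseteq V$ to minimize $R_{G-A}+(1-\delta)\lam|A|$. Put $G_0=G-A$ and $R_0=R_{G_0}$. Then $R\ge R_0+(1-\delta)\lam|A|$, while $\Psi\le\Psi_{G_0}+\lam|A|$. So it suffices to show
\begin{equation}\label{eqStableGoal}
\Psi_{G_0}\le R_0+\delta(R_0+T).
\end{equation}
The choice of $A$ also gives
\begin{equation}\label{eqStable}
R_{G_0-U}\ge R_0-(1-\delta)\lam|U|\qquad\text{for all }U\subseteq V\setminus A.
\end{equation}

Let $G'$ be an edge-maximal spanning subhypergraph of $G_0$ with all $d_v'\le C_1$. Write $X'$ and $\mu'$ for its polynomial and mean. Every other edge of $G_0$ meets $B=\{v:d_v'>C_1-1\}\subseteq H_1$, and $(C_1-1)p|B|\le C\mu'$. Setting the coordinates in $B$ to zero shows that $\Psi_{G_0}\le\Psi_{G'}+\lam|B|$.

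Apply Proposition~\ref{propUpper}, with accuracy $\delta'$, to $G'$ and $\nu=\P_p(\,\cdot\mid X_{G_0}(\xi)\le T)$. We obtain $S$ and $x$ with
\begin{equation}\label{eqApply}
R_0\ge\E\big[I_p(x)+J_T(X'(x))\big]-\delta'\mu'\ge\Psi_{G_0}-\Big(\frac{K_0C}{C_1-1}+\delta'\Big)\mu'.
\end{equation}
Since $s$ does not depend on $C_1$ or $\delta'$, \eqref{eqStableGoal} will follow once we show $\mu'\le16(R_0+T)/s$.

Let $Z=\{v:x_v\le\gamma p\}$. On $Z$, the $x_v$ are the marginals of $\nu$ given $\xi_S$. Reveal $S$, then $Z$, and then the rest. The chain rule, convexity of $i_p$, \eqref{eqGamma} and~\eqref{eqStable} give
\[
R_0\ge\E\Big[\sum_{v\in Z}i_p(x_v)+R_{G_0-S-Z}\Big]\ge R_0+\frac\delta2\lam\,\E|Z|-\lam\,\E|S|.
\]
So $p\,\E|Z|\le2\delta'\mu'/\delta$. Let $\mu_Z$ be the sum of $p^{|e|}$ over edges of $G'$ avoiding $Z$. Then $\E\mu_Z\ge\mu'-C_1p\,\E|Z|\ge3\mu'/4$. Each such edge has $x^e\ge sp^{|e|}\big(1-\sum_{v\in e\setminus H_1}(1-x_v/p)\big)$. Hence by~\eqref{eqip},
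\[
I_p(x)+X'(x)\ge s\mu_Z-\frac{s^2}2\sum_{v\notin H_1}p(d_v')^2\ge s\mu_Z-\frac{s^2C}{2}\mu'\ge s\Big(\mu_Z-\frac{\mu'}2\Big).
\]
As $J_T(m)\ge m/2-T$, the first inequality in~\eqref{eqApply} now gives $R_0+T\ge s\mu'/8-\delta'\mu'\ge s\mu'/16$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $K_1$ be large in terms of $C$ and $\delta$. Put $M=\Psi((1-\delta)T)$ for the upper bound on $R$, and $M=\Psi((1+\delta)T)$ for the lower bound. If $T\le K_1M$, either bound follows from Proposition~\ref{propDegrees} with accuracy $\delta/(K_1+1)$. So assume $T>K_1M$.

For the upper bound let $x$ attain $M$. Since $J_{(1-\delta)T}(X(x))<T/K_1$, we have $X(x)\le(1-\delta/2)T$. Under the product measure $\P_x$, Markov's inequality gives $\bX\le T$ with probability at least $\delta/2$. The variable $\log(d\P_x/d\P_p)$ has mean $I_p(x)\le M$ and variance
\[
\sum_vx_v(1-x_v)\log^2\frac{p(1-x_v)}{x_v(1-p)}\le K_0\sum_v\frac{(p-x_v)^2}p\le K_0M.
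\]
Chebyshev's inequality now gives $R(T)\le M+2\sqrt{K_0M/\delta}+\log(4/\delta)\le(1+\delta)M+K$.

For the lower bound we may assume $M>0$, and we thin the edges. Form $G^*$ by replacing each edge with $n$ copies and adding $j$ new vertices to each copy. Take $j$ large, and choose $n$ so that $q=np^j$ satisfies
\[
12M\le\delta^2qT\le24M.
\]
Then $q\le24/(\delta^2K_1)$ is as small as we wish. The pair $(G^*,p)$ is $(\eps+q)$-sparse and satisfies~\eqref{eqTrunc} with $C+1$. Put $T^*=(1+\delta/4)qT\le30M/\delta^2$. Given the old vertices, the new edge count has mean $q\bX$. So Markov's inequality gives $R_{G^*}(T^*)\le R(T)+\log(8/\delta)$.

We claim $\Psi_{G^*}(T^*)\ge M$. Let $x$ attain it. If $X_G(x)\le(1+\delta)T$, then $I_p(x)\ge M$. Otherwise \eqref{eqMinimizer}, applied to the new vertices, gives
\[
X_{G^*}(x)\ge e^{-jp^j}qX_G(x)\ge(1+\delta/2)T^*,
\]
and so $J_{T^*}(X_{G^*}(x))\ge\delta^2T^*/12\ge M$. Proposition~\ref{propDegrees} for $G^*$, with accuracy $\delta^3/31$, therefore gives $R_{G^*}(T^*)\ge(1-\delta)M$.

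Finally, $R(0)$ and $\Psi(0)$ are additive over disjoint unions, which preserve the hypotheses. Taking many copies of $G$ removes $K$ when $T=0$.
\end{proof}

\section{Regular hypergraphs and applications}\label{secRegular}

\begin{proof}[Proof of Theorem~\ref{thmRegular}]
Note that $\mu e^{-W}=NW/(\kappa k^2)$.

\smallskip
\emph{The upper bound.} Let $j\to\infty$ with $j=o(k)$, and detach a set $B_e$ of $j$ vertices from each edge. By Lemma~\ref{lemPerturb}(iii), $\P_p(\bX=0)\ge\E_p\prod_e(1-p^j)^{\xi^{e\setminus B_e}}$. Change to the product measure with density $x=pe^{-W/(k-j)}$ and apply Jensen's inequality and~\eqref{eqip}:
\[
R(0)\le Ni_p(x)+\frac{|E|p^jx^{k-j}}{1-p^j}\sim\frac{NW^2}{2\kappa k^2}+\mu e^{-W}=\RBP.
\]

\emph{The lower bound for $W\le k^{1/3}$.} Let $\xi$ have law $\P_p(\,\cdot\mid\bX=0)$, and fix a small $\delta>0$. Apply Lemma~\ref{lemLight} with $H=\emptyset$, $b_e=e^{-W}$ and $\zeta\to1$. Its hypothesis holds since $\sum_{e\ni v}\phi_e\le(1+o(1))W(1+W)/(\kappa k)=o(p)$. We get
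\[
R(0)\ge\frac N{\kappa k^2}\Big[(1-\delta)W(1+W)-(1+\delta+o(1))\frac{W^2}2\Big]-K\Lambda_2\ge(1-O(\delta))\RBP.
\]

\emph{The lower bound for $W>k^{1/3}$.} With the same law and $\delta$, put $W'=(1-\delta)W$. Suppose that at most $k$ numbers $y_i\in[0,p]$ satisfy $\prod_i(y_i/p)<e^{-W'}$. Then for large $k$,
\begin{equation}\label{eqOneEdge}
\sum_ii_p(y_i)\ge m_0:=(1-\delta)\min\Big\{\lam,\frac{W'^2}{2\kappa k}\Big\}.
\end{equation}
Indeed, suppose the sum is below $(1-\delta)\lam$. Then every $y_i$ exceeds $\gamma p$ by~\eqref{eqGamma}. For any fixed $\alpha>0$, only $O(1)$ of them are below $(1-\alpha)p$. The others have $\sum\log(p/y_i)\ge W'-O(1)$, and \eqref{eqip} with Cauchy--Schwarz gives~\eqref{eqOneEdge}.

Reveal the vertices in order. Say that $e$ \emph{stops} at the first $v\in e$ with $\prod_{u\in e,\,u\le v}(y_u/p)<e^{-W'}$. Give $e$ a weight $M_e$, initially $1$. When $v\in e$ is revealed, set $M_e$ to zero permanently if $e$ stops at $v$, and otherwise multiply it by $\xi_v/y_v$. Let $M_e(v)$ be its value just before $v$.

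Apart from the mass removed on stopping, $M_e$ is a martingale, and it ends at zero because $\bX=0$. So $M_e(u)$ is the conditional expectation of the mass removed at or after $u$. By~\eqref{eqOneEdge},
\[
\sum_{u\in e}\E[M_e(u)i_p(y_u)]=\sum_{v\in e}\E\Big[M_e(v)\mathbf 1_{\{e\text{ stops at }v\}}\sum_{u\in e,\,u\le v}i_p(y_u)\Big]\ge m_0.
\]
Put $\overline M_v=\Delta^{-1}\sum_{e\ni v}M_e(v)$. Summing over $e$ and using $i_p(y_v)\le\lam$,
\begin{equation}\label{eqPlanted}
\frac Nkm_0\le\sum_v\E\big[\overline M_v\,i_p(y_v)\big]\le(1+2\delta)R(0)+\frac\lam\delta\sum_v\E(\overline M_v-1-\delta)_+^2.
\end{equation}
The process $\Delta^{-1}\sum_{e\ni v}M_e$ is a supermartingale starting below $1+\delta$. With $w_e$ as in Lemma~\ref{lemLight} and $\zeta=1$, the stopping rule gives $M_e/\Delta\le\beta w_e/p$, where $\beta=e^{W'}/(\Delta p^{k-1})\le ke^{-\delta W}$. Bound the last sum in~\eqref{eqPlanted} as in~\eqref{eqMart}. The diagonal terms total at most $k^2\beta|E|/\Delta=k\beta N$. By~\eqref{eqww}, the others total at most $K_0\beta^2\Lambda_2/p$. So the last term of~\eqref{eqPlanted} is $o(pN/k^2)$, which is negligible. Letting $\delta\to0$ proves the lower bound.

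If $G$ is $k$-partite, leaving its smallest part unoccupied gives $R(0)\le\lam N/k$. Regular linear examples are given by the lines of $\mathbb F_q^n$ not parallel to a fixed hyperplane.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corApps}]
In (a) the uniformity is fixed and every pair of vertices lies in $O(1)$ edges. So the left side of~\eqref{eqSparse} is $O(p)$, and Theorem~\ref{thmMain} applies.

In (b) every integer lies in at most $2n$ progressions, so \eqref{eqTrunc} holds with $C=O(1)$. The translates of a progression $e$ contribute at most $2p/(1-p)$ to~\eqref{eqSparse}. At most $k^4$ other progressions share two terms with $e$, and each has at least $\lfloor k/2\rfloor$ terms outside $e$. As $p\to0$, we have $k^4p^{\lfloor k/2\rfloor}\to0$ uniformly in $k\ge3$, so Theorem~\ref{thmMain} applies again.

The lines of $\mathbb F_q^n$ form a linear $q$-uniform hypergraph that is regular of degree $(q^n-1)/(q-1)$. The last statement is therefore a case of Theorem~\ref{thmRegular}.
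\end{proof}

\end{document}
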